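\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{braket}
\usepackage{booktabs}
\usepackage{titlesec}
\usepackage{natbib}
\usepackage{hyperref}

\titleformat{\subsection}{\mdseries\itshape\large}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Optimal Noise Tolerance for Delayed-Measurement BB84\\ with an Untrusted, Lossy Quantum Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how much noise the BB84 protocol with delayed measurement can tolerate when the receiver's quantum memory is not trusted. Delaying the measurement removes the loss due to sifting, but it hands all the qubits and the whole basis string to a single device. The best previous analysis of an arbitrary device of this kind gives a key at error rates below $11\%$. Our protocol gives a key at every error rate below $(2-\sqrt2)/4\approx14.64\%$. No protocol can do better in this model, even with two-way discussion.

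We also allow the memory to fail after the bases have been announced. For retrieval efficiency $\eta$ and error rate $Q$, one-way post-processing yields a key exactly when $2\eta(1-2Q)^2>1$. At every noise level, the optimal one-way rate equals the private capacity of an explicit wiretap channel. For a lossless memory this is also the optimal one-way rate with trusted hardware. Security is composable and holds against coherent attacks, with exponentially small errors.
\end{abstract}

\section{Introduction}

Quantum Key Distribution (QKD) lets a sender, Alice, and a receiver, Bob, agree on a key that is hidden from an eavesdropper, Eve. In the \textit{BB84 protocol} \citep{bennett1984}, Bob guesses the basis of each qubit, and half of his guesses are wrong. \citet{hassan2024} avoid this waste by \textit{delayed measurement}. Bob keeps the qubits in a quantum memory and measures them once Alice has revealed her bases, so that $n$ qubits give $n$ shared bits.

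However, their security argument assumes that the memory is intact, and it does not say how much noise or loss is acceptable. A faulty or malicious memory is hard to analyze, because it holds every qubit and learns every basis before it has to produce any output. It can therefore perform a joint measurement that depends on the entire basis string. Proofs that proceed round by round do not cover such a device.

In this paper, we remove the assumption and find the exact limits of the protocol. Bob's memory and detector may have been built by Eve. We first show that, with suitably randomized post-processing, every such device can be compared with one fixed memoryless wiretap channel. We then determine exactly when that channel has positive private capacity. The resulting protocol keeps the factor of two gained by delayed measurement and tolerates the largest possible error rate.

\section{Related Work}

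Delayed measurement has long been used in security proofs \citep{biham2006}, and biased bases remove the sifting loss without any memory \citep{lo2005}. With trusted devices, one-way post-processing gives the rate $1-2h(Q)$, where $h$ is the binary entropy, and this is positive below $11\%$ \citep{shor2000}. Added noise raises the tolerance to $12.4\%$ \citep{kraus2005}, and block codes raise it to about $12.9\%$ \citep{smith2008}. The cloning attack limits one-way protocols to $14.64\%$ \citep{fuchs1997}. With trusted devices and two-way processing of sifted bits, the threshold is exactly $20\%$ \citep{shi2026}.

QKD with one untrusted party is called \textit{one-sided device-independent}. For devices that are memoryless or answer round by round, \citet{branciard2012} tolerate detection efficiencies down to $65.9\%$, \citet{masini2024} reach $50.1\%$, and \citet{bluhm2026} give general numerical methods. The model studied here, in which the device receives all the bases at once, is due to \citet{tomamichel2013}, who tolerate an error rate of $1.5\%$. The closest work is that of \citet{beigi2026}, who recover the rate $1-2h(Q)$ and the $11\%$ tolerance in this model. They also show that $14.64\%$ is the threshold of the associated guessing game; see also \citet{escola2026}. That threshold concerns guessing Alice's string and does not by itself give a secret key.

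Several of our tools come from earlier work. Comparing nearly complementary basis strings through a polynomial approximation of the NOR function is an idea of \citet{beigi2026}, following \citet{kondra2026}. They use it to bound an operator norm and a min-entropy. We use it to approximate the state itself, which lets us apply an arbitrary wiretap code. Superpositions of few terms are bounded as in \citet{bouman2010}, and Eve's channel is the dual channel of \citet{renes2018}. Our codes are pairs of nearly indistinguishable mixtures, a device familiar from statistics \citep{cai2011}. Our converse uses the comparison between pure-state and erasure channels of \citet{shi2026}, which we prove with a signed lift in the sense of Zhu and Wang \citep[see][]{hirche2026}.

\section{Proposed Protocol}

The quantum phase is that of \citet{hassan2024}. Only the classical post-processing changes. Logarithms are to base two unless we say otherwise.

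\subsection{BB84 Scenario}\label{sec:model}

Alice draws a uniform basis bit $x_i$ and a uniform data bit $y_i$ for each signal and sends $H^{x_i}\ket{y_i}$, where $H$ is the Hadamard gate. Bob's device reports $n$ positions as stored, and Bob confirms them to Alice. All other positions are dropped. Alice then announces the bases $x\in\{0,1\}^n$ of the confirmed positions. The device receives $x$ and returns a string $y'\in\{0,1\}^n$ together with flags $j\in J^n$, where $J$ is a fixed finite set. We write $e=y\oplus y'$ for the errors.

We trust Alice's source, the classical computers and random numbers of both parties, and the authentication of the public channel. Eve controls the quantum channel and builds the device, which may be entangled with her and may perform any measurement depending on $x$. The only restriction is that the device cannot communicate with Eve once the bases are announced. All systems have finite but arbitrary dimension.

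The expected behavior of the link is described by a \textit{profile}, which is a distribution $P$ of the pair $(j_i,e_i)$ on $J\times\{0,1\}$. Put
\[
p_j=P(j,0)+P(j,1),\qquad v_j=P(0|j)-P(1|j),\qquad S(P)=\sum_j p_jv_j^2 ,
\]
with $P(e|j)=1/2$ if $p_j=0$. The main example is a memory with retrieval efficiency $\eta$ and error rate $Q\le1/2$. Here the flag says whether retrieval succeeded, and Bob fills each failed position with a random bit. For this profile, $S(P)=\eta(1-2Q)^2$.

A protocol \textit{achieves the rate $R$ at $P$} if it outputs $nR+o(n)$ key bits and the following three errors tend to zero.
\begin{itemize}
\item \textbf{Completeness error}: the probability of aborting when the pairs $(j_i,e_i)$ are independent with law $P$ and independent of $x$ and $y$.
\item \textbf{Correctness error}: the probability of accepting with different keys, maximized over attacks and devices.
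\item \textbf{Secrecy error}: the quantity $\frac12\|\rho_{KE'}-\pi_K\otimes\rho_{E'}\|_1$, maximized over attacks and devices. Here $\rho$ is the subnormalized state on acceptance, $K$ is Alice's key, $\pi_K$ is uniform, and $E'$ contains Eve's system and all public messages.
\end{itemize}
A protocol is \textit{one-way} if Bob's messages after the confirmation are used only to decide whether to abort.

\subsection{Proposed Protocol Scenario}\label{sec:protocol}

A \textit{code} of length $k$ is a joint distribution of a finite variable $U$ and a string $W\in\{0,1\}^k$. Fix a code, let $n=mk$, and fix a tolerance $\delta>0$ and integers $t,s,\ell$. Every hash function below is a uniformly random affine map over $\mathbb F_2$, chosen independently and announced by Alice. Once the device has answered, the parties proceed as follows.

\begin{enumerate}
\item \textbf{Test}: Alice picks $t$ positions uniformly with replacement and announces them with their bits $y_i$. Bob aborts unless the empirical distribution of $(j_i,e_i)$ on this sample is within $\delta$ of $P$ in every entry.
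\item \textbf{Encoding}: Alice draws $m$ independent samples of the code, obtaining $\mathbf U=(U_1,\dots,U_m)$ and $w=(W_1,\dots,W_m)\in\{0,1\}^n$. She draws a uniform permutation $\pi$ of the $n$ positions and announces $\pi$ and $r=y\oplus\pi w$.
\item \textbf{Error correction}: Alice announces an $s$-bit hash of $\mathbf U$. Bob estimates $\mathbf U$ from this hash, from $\pi^{-1}(y'\oplus r)=w\oplus\pi^{-1}e$, and from $\pi^{-1}j$.
\item \textbf{Verification}: Alice announces a $t$-bit hash of $\mathbf U$. Bob aborts unless his estimate has the same hash.
\item \textbf{Privacy amplification}: The parties hash $\mathbf U$ and its estimate to $\ell$ bits.
\end{enumerate}

\subsection{Efficiency Comparison}

A profile defines two channels with an input bit $w$. The first outputs $Y'=(j,w\oplus e)$, where $(j,e)$ has law $P$. The second outputs a quantum system $F$ in the state
\begin{equation}\label{eq:dual}
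\sigma_w=\sum_jp_j\proj{j}\otimes\proj{\varphi_{j,w}},\qquad
\ket{\varphi_{j,w}}=\sum_{e\in\{0,1\}}(-1)^{we}\sqrt{P(e|j)}\,\ket e .
\end{equation}
Note that $\braket{\varphi_{j,0}|\varphi_{j,1}}=v_j$. The private capacity of this pair of channels \citep{devetak2005} is
\begin{equation}\label{eq:capacity}
C(P)=\sup_{k\ge1}\ \sup_{(U,W)}\ \frac1k\Bigl[I(U;Y'^k)-I(U;F^k)\Bigr],
\end{equation}
where the inner supremum runs over codes of length $k$.

\begin{theorem}\label{thm:rate}
For every profile $P$ and every $0<R<C(P)$, the protocol of Section~\ref{sec:protocol} achieves the rate $R$ with exponentially small errors. No one-way protocol achieves a rate above $C(P)$.
\end{theorem}

\begin{theorem}\label{thm:threshold}
$C(P)>0$ if and only if $S(P)>1/2$.
\end{theorem}

The condition $S(P)>1/2$ is the violation of a two-setting variance inequality for steering \citep{cavalcanti2009}. For a lossy memory, the two theorems give the following.

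\begin{corollary}\label{cor:main}
Consider an untrusted memory with retrieval efficiency $\eta$ and error rate $Q\le1/2$.
\begin{enumerate}
\item[(a)] A positive one-way rate is achievable if and only if $2\eta(1-2Q)^2>1$.
\item[(b)] For $\eta=1$, a positive rate is achievable if and only if $Q<(2-\sqrt2)/4$. For $Q=0$, it is achievable if and only if $\eta>1/2$. Both statements remain true if arbitrary two-way discussion is allowed.
\item[(c)] For $\eta=1$ and every $Q$, the optimal one-way rate is the same as with a trusted device that measures in the announced bases.
\end{enumerate}
\end{corollary}

The trivial code, with $k=1$ and $U=W$ uniform, gives $C(P)\ge2\eta(1-h(Q))-1$. The rate is thus one bit per stored qubit in the absence of noise, and $1-2h(Q)$ is recovered at $\eta=1$. Table~\ref{tab:comparison} compares the thresholds. The earlier theorems do not treat retrieval failures separately, so for them we count each failure as a random bit.

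\begin{table}[h]
\centering
\caption{Delayed Measurement with an Untrusted Memory}
\label{tab:comparison}
\begin{tabular}{lccc}
\toprule
Analysis & Noiseless rate & Error threshold & Efficiency threshold\\
 & & ($\eta=1$) & ($Q=0$)\\
\midrule
\citet{tomamichel2013} & $0.228$ & $1.5\%$ & $97\%$\\
\citet{beigi2026} & $1$ & $11.0\%$ & $78\%$\\
This paper & $1$ & $14.64\%$ (optimal) & $50\%$ (optimal)\\
\bottomrule
\end{tabular}
\end{table}

\section{Security Analysis}

\subsection{Review of Security Principles}

Fix $\alpha\in(1,2]$ and put $a=(\alpha-1)/\alpha$. For a positive operator $\rho=\sum_u\proj u\otimes\rho_u$ on $UE$, not necessarily normalized, define
\[
N(\rho)=\inf_\omega\Bigl(\sum_u\Tr\bigl(\omega^{-a/2}\rho_u\,\omega^{-a/2}\bigr)^\alpha\Bigr)^{1/\alpha},
\]
where $\omega$ ranges over full-rank states on $E$. For a state, $N(\rho)=2^{-aH_\alpha(U|E)}$, where $H_\alpha$ is the optimized sandwiched R\'enyi entropy. This entropy obeys data processing and tends to $H(U|E)$ as $\alpha\to1$ \citep{tomamichel2016}. We use the following properties.

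\begin{itemize}
\item \textbf{Order}: $N$ is homogeneous, monotone and subadditive. For subadditivity, apply data processing to $\rho_1\oplus\rho_2$, and weight the two blocks of $\omega$ in proportion to $N(\rho_1)$ and $N(\rho_2)$.
\item \textbf{Processing}: If $\Lambda$ is a completely positive map on $E$ with $\Lambda^\dagger(I)\le\Gamma I$, then $N(\Lambda(\rho))\le\Gamma N(\rho)$. Indeed, $\Lambda/\Gamma$ can be completed to a channel.
\item \textbf{Leakage}: Giving Eve a classical register of $b$ bits multiplies $N$ by at most $2^{ab}$. To see this, use $\omega\otimes I/2^b$ and the inequality $\Tr A^\alpha+\Tr B^\alpha\le\Tr(A+B)^\alpha$ for $A,B\ge0$.
\item \textbf{Products}: $N(\rho^{\otimes m})\le N(\rho)^m$. Moreover, $N$ is upper semicontinuous, being an infimum of continuous functions.
\item \textbf{Hashing} \citep{dupuis2023}: If $K$ is an $\ell$-bit random affine hash of $U$, and $E'$ consists of $E$ and the hash function, then $\frac12\|\rho_{KE'}-\pi_K\otimes\rho_{E'}\|_1\le2^{a\ell}N(\rho)$.
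\end{itemize}

We also need the approximation of NOR (\citealp{buhrman1999}; \citealp[Theorem~4.5]{sherstov2020}). There is an absolute constant $c>0$ such that, for all integers $3\le d\le n$, some real polynomial $q$ of degree at most $d$ satisfies
\begin{equation}\label{eq:nor}
q(0)=1,\qquad |q(i)|\le\tau:=2^{-cd^2/n}\quad(i=1,\dots,n).
\end{equation}

\subsection{Security Implications of an Untrusted Quantum Memory}

Alice's preparation is equivalent to measuring halves of EPR pairs, and she may postpone this measurement until after Bob's confirmation. We give Eve the halves at unconfirmed positions and a purification of everything else. At that moment Alice's $n$ qubits $A$, the device $B$ and Eve's system $E$ are in a pure state $\psi$, and $x$ is uniform and independent of it. Alice measures $A$ in the basis $\ket y_x=\bigotimes_iH^{x_i}\ket{y_i}$. After enlarging $B$, we may assume that the device performs a projective measurement $\{M^x_{y',j}\}$.

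The \textit{type} of a pair of strings $(j,e)$ is the empirical distribution of the pairs $(j_i,e_i)$. Let $\mathcal G$ be the set of pairs whose type is within $2\delta$ of $P$ in every entry, and define the projectors
\[
\Pi_x=\sum_{y,y',j:\ (j,\,y\oplus y')\in\mathcal G}\proj{y}_x\otimes M^x_{y',j}\otimes I_E .
\]
Write $\bar x$ for the bitwise complement of $x$. Secrecy in the basis $x$ would follow from good behavior in the basis $\bar x$, but the device may treat these two strings quite differently. The first lemma closes this gap. Up to a part that rarely passes the test, $\psi$ is close to a short combination of vectors that behave well in bases near $\bar x$.

\begin{lemma}\label{lem:replace}
Let $3\le d\le n/2$. There are an orthogonal decomposition $\psi=\psi_0+\psi_1$, a vector $\xi$ with $\|\xi\|^2\le1/\tau$, and real numbers $g(z)$, indexed by the strings $z\in\{0,1\}^n$ of weight $|z|\le d$, with the following properties. First, $(\sum_z|g(z)|)^2\le2^{nh(d/n)}$. Second, the vectors $\tilde\psi_x=\sum_zg(z)\Pi_{\bar x\oplus z}\,\xi$ satisfy
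\[
\E_x\|\Pi_x\psi_0\|^2\le\sqrt\tau,\qquad \E_x\|\tilde\psi_x-\psi_1\|^2\le\tau .
\]
\end{lemma}

\begin{proof}
Let $\overline\Pi=\E_x\Pi_x$, and let $\psi_1$ be the component of $\psi$ on the eigenspaces of $\overline\Pi$ with eigenvalue above $\sqrt\tau$. Then $\E_x\|\Pi_x\psi_0\|^2=\braket{\psi_0|\overline\Pi|\psi_0}\le\sqrt\tau$. Also $\psi_1=\overline\Pi\xi$ for a vector $\xi$ with $\|\xi\|\le\tau^{-1/2}$.

The function $b\mapsto q(|b|)$ on $\{0,1\}^n$ has degree at most $d$, so $q(|b|)=\sum_{|z|\le d}g(z)(-1)^{b\cdot z}$ for some real $g$. Parseval's identity gives $\sum_zg(z)^2\le1$. There are at most $2^{nh(d/n)}$ terms, so the first property follows from the Cauchy--Schwarz inequality.

Expand $\Pi_x\xi=\sum_b(-1)^{b\cdot x}\xi_b$. Then $\xi_0=\overline\Pi\xi=\psi_1$ and $\sum_b\|\xi_b\|^2=\E_x\|\Pi_x\xi\|^2\le1/\tau$. Moreover,
\[
\tilde\psi_x=\sum_bq(|b|)(-1)^{b\cdot\bar x}\xi_b .
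\]
By \eqref{eq:nor}, $\E_x\|\tilde\psi_x-\psi_1\|^2=\sum_{b\ne0}q(|b|)^2\|\xi_b\|^2\le\tau$.
\end{proof}

For any vector $\chi$ on $ABE$, let $\Omega_x[\chi]$ be the operator on $\mathbf U,r,\pi,E$ obtained from $\proj\chi$ by measuring $A$ in the basis $x$, running the encoding step, and discarding everything else. It is linear in $\proj\chi$ and does not involve the test. Fix a profile $P'$ with full support, let $\sigma'$ be the state of $UF^k$ when the code is sent through the channel \eqref{eq:dual} of $P'$, and put
\[
\Delta=\max\bigl\{D(P''\|P'):\ \|P''-P\|_\infty\le2\delta+d/n\bigr\},\qquad
\Gamma=(n+1)^{2|J|}\,2^{n\Delta}.
\]
The second lemma compares each term of $\tilde\psi_x$ with the memoryless channel.

\begin{lemma}\label{lem:simulate}
If $|z|\le d$ and $\chi$ lies in the range of $\Pi_{\bar x\oplus z}$, then $N(\Omega_x[\chi])\le\Gamma\|\chi\|^2N(\sigma')^m$.
\end{lemma}

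\begin{proof}
Since $B$ is discarded, measuring it first does not change $\Omega_x[\chi]$. We measure it with $M^{\bar x\oplus z}$ and expand $A$ in the basis $\bar x$:
\[
M^{\bar x\oplus z}_{y',j}\,\chi=\sum_e\ket{y'\oplus e}_{\bar x}\otimes\ket{\chi_{y',j,e}}_{BE}.
\]
In the basis $\bar x\oplus z$, only pairs $(j,e)\in\mathcal G$ would occur. The two bases differ in at most $d$ positions. Hence $\chi_{y',j,e}=0$ unless the type of $(j,e)$ is within $2\delta+d/n$ of $P$. The weights $\mu(j,e)=\sum_{y'}\|\chi_{y',j,e}\|^2$ add up to $\|\chi\|^2$.

The overlap of $\ket y_x$ and $\ket u_{\bar x}$ is $2^{-n/2}(-1)^{y\cdot u}$. Given $w$, the outcome $(r,\pi,y',j)$ requires $y=r\oplus\pi w$. Up to a sign, it therefore leaves $BE$ in the unnormalized vector
\begin{equation}\label{eq:branch}
(2^nn!)^{-1/2}\sum_e(-1)^{(r\oplus\pi w)\cdot e}\ket{\chi_{y',j,e}}.
\end{equation}
On the other hand, $n$ uses of the channel of $P'$ turn $w$ into $\sum_j\proj{\Phi_{j,w}}$, where
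\[
\ket{\Phi_{j,w}}=\sum_e(-1)^{w\cdot e}\sqrt{P'^n(j,e)}\,\ket{j,e}.
\]
Define operators from $F^n$ to $BE$, none of which depends on $w$, by
\[
K_{r,\pi,y',j}=(2^nn!)^{-1/2}\sum_e\frac{(-1)^{r\cdot e}}{\sqrt{P'^n(j,e)}}\,\ket{\chi_{y',j,e}}\bra{\pi^{-1}j,\pi^{-1}e}.
\]
The operator $K_{r,\pi,y',j}$ maps $\Phi_{\pi^{-1}j,w}$ to the vector \eqref{eq:branch}, and it annihilates $\Phi_{j_0,w}$ for every other flag string $j_0$. Let $\Lambda$ be the completely positive map that applies these operators, records $r$ and $\pi$, and discards $B$. Then $\Omega_x[\chi]=\Lambda(\sigma'^{\otimes m})$.

In $\Lambda^\dagger(I)=\sum K^\dagger K$, the sum over $r$ cancels all off-diagonal terms. The diagonal entry at $(j,e)$ is
\[
\frac1{n!}\sum_\pi\frac{\mu(\pi j,\pi e)}{P'^n(j,e)}=\frac{\mu(\mathcal T)}{P'^n(\mathcal T)},
\]
where $\mathcal T$ is the set of pairs with the same type $P''$ as $(j,e)$. We have $P'^n(\mathcal T)\ge(n+1)^{-2|J|}2^{-nD(P''\|P')}$ \citep[Chapter~11]{cover2006}, and $\mu(\mathcal T)=0$ unless $\|P''-P\|_\infty\le2\delta+d/n$. Thus $\Lambda^\dagger(I)\le\Gamma\|\chi\|^2I$. The processing and product properties finish the proof.
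\end{proof}

\subsection{Maintaining Security Through Error Correction and Hashing}

\begin{proposition}\label{prop:finite}
Let $3\le d\le n/2$, $\beta=\exp(-2t\delta^2)$ and $\kappa=(\sqrt\tau+\beta)^{1/2}+\sqrt\tau$. The correctness error of the protocol is at most $2^{-t}$, and its secrecy error is at most
\begin{equation}\label{eq:finite}
\kappa(2+\kappa)+\tau^{-1}\,\Gamma\,2^{nh(d/n)}\;2^{a\left(\ell+s+2t-mH_\alpha(U|F^k)_{\sigma'}\right)}.
\end{equation}
\end{proposition}

\begin{proof}
A wrong estimate passes verification with probability $2^{-t}$, which gives correctness.

For fixed $x$, purify the rest of the protocol and restrict it to acceptance. This gives a contraction $V_x$ on $ABE$. By Hoeffding's inequality, a pair $(j,e)\notin\mathcal G$ passes the test with probability at most $\beta$, so $V_x^\dagger V_x\le\Pi_x+\beta I$. Lemma~\ref{lem:replace} and the triangle inequality give
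\[
\bigl(\E_x\|V_x\psi-V_x\tilde\psi_x\|^2\bigr)^{1/2}
\le\bigl(\E_x\|V_x\psi_0\|^2\bigr)^{1/2}+\bigl(\E_x\|\psi_1-\tilde\psi_x\|^2\bigr)^{1/2}\le\kappa .
\]
So the vectors $\bigoplus_x2^{-n/2}V_x\psi$ and $\bigoplus_x2^{-n/2}V_x\tilde\psi_x$ are at distance at most $\kappa$, and the first has norm at most one. The corresponding outputs differ by at most $\kappa(2+\kappa)$ in trace norm. Replacing $\psi$ by $\tilde\psi_x$ therefore changes the secrecy error by at most $\kappa(2+\kappa)$.

It remains to bound the secrecy error for the input $\tilde\psi_x$ at a fixed $x$. By the Cauchy--Schwarz inequality,
\[
\proj{\tilde\psi_x}\le\Bigl(\sum_z|g(z)|\Bigr)\sum_z|g(z)|\;\Pi_{\bar x\oplus z}\proj\xi\,\Pi_{\bar x\oplus z}.
\]
The order property and the two lemmas now give
\[
N(\Omega_x[\tilde\psi_x])\le2^{nh(d/n)}\,\tau^{-1}\,\Gamma\,N(\sigma')^m .
\]
Consider the accepted state just before privacy amplification. Besides $r$, $\pi$ and $E$, Eve holds the test positions, two hash functions, and $s+2t$ further bits, namely the test bits and the two hash values. If these $s+2t$ bits are traced out, the state is at most $\Omega_x[\tilde\psi_x]$ tensored with the independent distribution of the positions and hash functions. This is because adding the aborting branches gives exactly that operator. By the order, processing and leakage properties, the accepted state has $N\le2^{a(s+2t)}N(\Omega_x[\tilde\psi_x])$. The hashing property gives the second term of \eqref{eq:finite}.
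\end{proof}

\begin{proof}[Proof of achievability in Theorem~\ref{thm:rate}]
Let $0<R<C(P)$. Choose a code and a number $\gamma>0$ with
\[
H(U|F^k)-H(U|Y'^k)\ge k(R+4\gamma),
\]
where both entropies are evaluated for $P$. Choose $\alpha$ so close to $1$ that $H_\alpha(U|F^k)>H(U|F^k)-k\gamma$. Next let $P'$ be a mixture of $P$ with a small multiple of the uniform distribution. By upper semicontinuity of $N$, a small enough multiple gives
\[
H_\alpha(U|F^k)_{\sigma'}\ge H(U|F^k)-k\gamma,\qquad D(P\|P')<a\gamma/4 .
\]
Put $d=\lfloor\delta n\rfloor$. Since $D(\cdot\|P')$ is continuous, we can choose $\delta\in(0,1/2)$ so small that $\Delta+h(\delta)+c\delta^2\le a\gamma/2$ for all $n$. Finally, set
\[
\ell=\lfloor nR\rfloor,\qquad t=\lceil n\gamma/2\rceil,\qquad s=\lceil mH(U|Y'^k)+n\gamma\rceil .
\]
Then $\ell+s+2t-mH_\alpha(U|F^k)_{\sigma'}\le-n\gamma+O(1)$. The second term of \eqref{eq:finite} is at most a polynomial in $n$ times $2^{-a\gamma n/2}$. The numbers $\kappa$ and $2^{-t}$ are also exponentially small.

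When the link follows $P$, the test fails with exponentially small probability by Hoeffding's inequality. In Step~3, Bob then holds the output of $n$ independent uses of the channel $Y'$ on $w$. Since $s/m$ exceeds $H(U|Y'^k)$ by a constant, Slepian--Wolf decoding by random hashing fails with exponentially small probability \citep[Chapter~15]{cover2006}. If $k$ does not divide $n$, the parties drop fewer than $k$ positions at the start.
\end{proof}

\subsection{Reaching the Noise Threshold}

We now prove that $S=S(P)>1/2$ implies $C(P)>0$. Suppose that Alice draws $k$ independent bits with a small common bias $\theta/\sqrt k$. Bob's Fisher information about $\theta$ is $S$, while Eve's is $1-S$. We turn this advantage into a code by finding two mixtures of biases that Eve can barely distinguish, but that Bob can.

For complex $\lambda$ and $\zeta$, put
\[
\rho_\lambda=\frac{1+\lambda}2\,\sigma_0+\frac{1-\lambda}2\,\sigma_1,\qquad
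\rho^{(k)}(\zeta)=\bigl(\rho_{\zeta/\sqrt k}\bigr)^{\otimes k}.
\]
For real $|\theta|\le\sqrt k$, the operator $\rho^{(k)}(\theta)$ is the state of $F^k$ when the input bits are independent with $\E(-1)^{w_i}=\theta/\sqrt k$.

\begin{lemma}\label{lem:growth}
For $|\zeta|<\sqrt k$,
\[
\|\rho^{(k)}(\zeta)\|_1\le\exp\left(\frac{(1-S)(\operatorname{Im}\zeta)^2}{2(1-|\zeta|^2/k)}\right).
\]
\end{lemma}

\begin{proof}
Let $|\lambda|<1$ and $b_\pm=(1\pm\lambda)/2$. The block of $\rho_\lambda$ with flag $j$ is $p_j$ times the $2\times2$ matrix $A=b_+\proj{\varphi_{j,0}}+b_-\proj{\varphi_{j,1}}$. Using $b_++b_-=1$, we find
\[
\Tr A^\dagger A=1-2(1-v_j^2)\operatorname{Re}(b_+\overline{b_-}),\qquad
|\det A|=(1-v_j^2)\,|b_+\overline{b_-}| .
\]
Since $4b_+\overline{b_-}=1-|\lambda|^2+2i\operatorname{Im}\lambda$, we have
\[
|b_+\overline{b_-}|-\operatorname{Re}(b_+\overline{b_-})\le\frac{(\operatorname{Im}\lambda)^2}{2(1-|\lambda|^2)} .
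\]
Therefore
\[
\|A\|_1^2=\Tr A^\dagger A+2|\det A|\le1+\frac{(1-v_j^2)(\operatorname{Im}\lambda)^2}{1-|\lambda|^2}.
\]
Apply $\sqrt{1+u}\le1+u/2$, average over $j$, and take the $k$th power at $\lambda=\zeta/\sqrt k$.
\end{proof}

Bob will look at the event
\[
\mathcal E=\Bigl\{\Bigl|k^{-1/2}\sum_{i=1}^kv_{j_i}(-1)^{w_i\oplus e_i}\Bigr|\le2\Bigr\}.
\]
Let $f_k(\theta)$ be its probability at bias $\theta/\sqrt k$. The summands are independent and bounded, with mean $S\theta/\sqrt k$ and second moment $S$. Chebyshev's inequality gives $f_k(0)\ge3/4$. By the central limit theorem, for fixed $\theta$ the normalized sum converges to a Gaussian with mean $S\theta$ and variance $S$. As $S>1/2$, there is a constant $c_1$ with
\begin{equation}\label{eq:tail}
\lim_{k\to\infty}f_k(\theta)\le c_1\exp(-\theta^2/4)\qquad\text{for all real }\theta .
\end{equation}

\begin{lemma}\label{lem:mixture}
Let $S>1/2$ and $\epsilon>0$. For all large $k$, there are finitely many points $\theta_i\in[-\sqrt k,\sqrt k]$, real coefficients $\nu_i$ and a Hermitian operator $X$ such that
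\begin{equation}\label{eq:mixture}
\rho^{(k)}(0)=\sum_i\nu_i\,\rho^{(k)}(\theta_i)+X,\qquad
\sum_i|\nu_i|f_k(\theta_i)+\|X\|_1\le\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
The operators $\sum_i\nu_i\rho^{(k)}(\theta_i)+X$ that obey the inequality in \eqref{eq:mixture} form a symmetric convex set containing a ball around zero. Suppose that this set misses $\rho^{(k)}(0)$ for infinitely many $k$. For each such $k$, take a separating linear functional and scale it so that its supremum on the set is $\epsilon$. This gives a Hermitian operator $T_k$ with
\[
\|T_k\|_\infty\le1,\qquad
|\Tr T_k\rho^{(k)}(\theta)|\le f_k(\theta)\quad(|\theta|\le\sqrt k),\qquad
\Tr T_k\rho^{(k)}(0)\ge\epsilon .
\]
By Lemma~\ref{lem:growth}, the polynomials $\zeta\mapsto\Tr T_k\rho^{(k)}(\zeta)$ are uniformly bounded on each disc. By Montel's theorem, a subsequence converges locally uniformly to an entire function $G$. Using \eqref{eq:tail}, for real $\theta$ and $b$ we obtain
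\[
G(0)\ge\epsilon,\qquad |G(\theta)|\le c_1\exp(-\theta^2/4),\qquad |G(\theta+ib)|\le\exp\bigl((1-S)b^2/2\bigr).
\]

Let $G_1(\zeta)=G(\zeta)\exp(-\zeta^2/2)$ and $\widehat G_1(u)=\int_{\mathbb R}G_1(\theta)\exp(-iu\theta)\,d\theta$. We have $|G_1(\theta+ib)|\le\exp(-\theta^2/2+(2-S)b^2/2)$, so the contour can be moved to the line $b=-u/(2-S)$. This gives
\[
|G_1(\theta)|\le c_1\exp\Bigl(-\frac32\cdot\frac{\theta^2}2\Bigr),\qquad
|\widehat G_1(u)|\le\sqrt{2\pi}\,\exp\Bigl(-\frac1{2-S}\cdot\frac{u^2}2\Bigr).
\]
The uncertainty theorem of \citet{hardy1933} states that a function which is $O(\exp(-A_1\theta^2/2))$, and whose Fourier transform is $O(\exp(-A_2u^2/2))$, vanishes if $A_1A_2>1$. Here $A_1A_2=3/(4-2S)>1$, because $S>1/2$. This contradicts $G(0)\ge\epsilon$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:threshold}]
Apply Lemma~\ref{lem:mixture} with $\epsilon=1/100$. Put
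\[
\nu_*=\sum_i\nu_i=1-\Tr X\ge0.99,\qquad
M=\sum_{\nu_i>0}\nu_i=\nu_*+\sum_{\nu_i<0}|\nu_i| .
\]
Let $U$ be a uniform bit. If $U=0$, Alice picks $\theta=0$ with probability $\nu_*/M$, and each $\theta_i$ having $\nu_i<0$ with probability $|\nu_i|/M$. If $U=1$, she picks each $\theta_i$ having $\nu_i>0$ with probability $\nu_i/M$. She then draws the $k$ bits of $W$ independently with bias $\theta/\sqrt k$. We measure information in nats in this proof.

The two states of $F^k$ differ by $\bigl(X-(\Tr X)\rho^{(k)}(0)\bigr)/M$, which has trace norm at most $2\epsilon/M$. So $U$ can be guessed from $F^k$ with probability at most $(1+\epsilon/M)/2$. Conditional entropy is at least conditional min-entropy, and hence
\[
I(U;F^k)\le\ln(1+\epsilon/M)\le0.01/M .
\]
For Bob, $\Pr(\mathcal E\mid U=1)\le0.01/M$, while $\Pr(\mathcal E)\ge\frac12\cdot\frac34\,\nu_*/M\ge0.36/M$. Relative entropy is at least the sum of the squared differences of the square roots of the probabilities. Keeping only the term $U=1$ and the event $\mathcal E$, we get
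\[
I(U;Y'^k)\ge\tfrac12\Bigl(\sqrt{\Pr(\mathcal E)}-\sqrt{\Pr(\mathcal E\mid U=1)}\Bigr)^2\ge0.125/M .
\]
Thus $I(U;Y'^k)>I(U;F^k)$, and $C(P)>0$.
\end{proof}

\subsection{Matching Attacks}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:rate}]
For each signal, Eve draws $j$ with probability $p_j$. She applies a bit flip and a phase flip independently, each with probability $P(1|j)$, and keeps the purifying environment. The device measures in the announced basis and reports the flag $j$. This attack reproduces the profile $P$. In either basis, one of the two flips causes Bob's error, and the other multiplies the state by $(-1)^{y_i}$. Once $x$ is public, Eve measures the environment of the first flip and removes the known phase that it may have caused. The environment of the second is then in the state $\varphi_{j,y_i}$. Thus Bob holds $Y'^n$ and Eve holds $F^n$, both with input $y$.

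Let $T$ denote Alice's messages, including $x$, and let $K$ be the $\ell$-bit key that she outputs if there is no abort. Neither depends on Bob's messages, and the abort probability tends to zero. Secrecy and the continuity of conditional entropy \citep{winter2016} give $H(K|F^nT)\ge\ell-o(\ell)-o(1)$. Correctness and Fano's inequality give $H(K|Y'^nT)\le o(\ell)+o(1)$. Hence
\[
\ell-o(\ell)-o(1)\le I(K;Y'^n|T)-I(K;F^n|T)\le nC(P),
\]
because for each value of $T$ the pair $(K,y)$ is a code of length $n$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:threshold}]
Let $Z$ be the output of a third channel, which reveals $j$ and erases $w$ with probability $v_j^2$. For $S\le1/2$ and every code, we show that
\begin{equation}\label{eq:chain}
I(U;Y'^k)\le I(U;Z^k)\le I(U;F^k).
\end{equation}

For a single use, $I(U;Z)=(1-S)I(U;W)$. The strong data processing inequality for the binary symmetric channel \citep{ahlswede1976} gives $I(U;Y')\le S\,I(U;W)$. So $Z$ is less noisy than $Y'$. This order is preserved under products of classical channels \citep{polyanskiy2017}, which proves the first inequality.

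For the second, condition on the flags, which are independent of $U$. At one position, write $\varphi_w=\proj{\varphi_{j,w}}$ and associate with the three outputs of $Z$ the operators
\[
L_0=I-\varphi_1,\qquad L_1=I-\varphi_0,\qquad L_\perp=\varphi_0+\varphi_1-I .
\]
They map $\ket{\varphi_{j,0}}$ to the mutually orthogonal vectors $\ket{\varphi_{j,0}}-v_j\ket{\varphi_{j,1}}$, $0$ and $v_j\ket{\varphi_{j,1}}$, and they act symmetrically on $\ket{\varphi_{j,1}}$. It follows that
\[
\Tr\varphi_wL_z=\Pr(z|w),\qquad \Tr\varphi_wL_zL_{z'}=\delta_{zz'}\Pr(z|w).
\]
Both identities pass to tensor products. So for every real function $f$ of $Z^k$, the Hermitian operator $L=\sum_zf(z)L_{z_1}\otimes\dots\otimes L_{z_k}$ has the same first and second moments as $f$, under every input distribution.

Fix a value of $U$. Let $\omega_1$ be the state of $F^k$ given this value, let $\omega_0$ be its average state, and let $P_1,P_0$ be the corresponding laws of $Z^k$. Interpolate linearly to define $\omega_\lambda$ and $P_\lambda$ for $0\le\lambda<1$. Let $\mu_i$ be the nonzero eigenvalues of $\omega_\lambda$, and let $X_{il}$ be the entries of $X=\omega_1-\omega_0$ in its eigenbasis. In nats,
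\[
\frac{d^2}{d\lambda^2}D(\omega_\lambda\|\omega_0)
=\sum_{i,l}|X_{il}|^2\,\frac{\ln\mu_i-\ln\mu_l}{\mu_i-\mu_l}
\ge\sum_{i,l}\frac{2|X_{il}|^2}{\mu_i+\mu_l}
\ge2\Tr XL-\Tr\omega_\lambda L^2 ,
\]
where the quotient is read as $1/\mu_i$ when $\mu_i=\mu_l$. The first step uses that the logarithmic mean is at most the arithmetic mean, and the second completes a square. Take $f=(P_1-P_0)/P_\lambda$ on the support of $P_0$. The right side becomes $\sum_z(P_1(z)-P_0(z))^2/P_\lambda(z)$, which is the second derivative of $D(P_\lambda\|P_0)$. Both divergences vanish to first order at $\lambda=0$, so $D(\omega_1\|\omega_0)\ge D(P_1\|P_0)$. Averaging over $U$ and the flags completes the proof of \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) follows from the two theorems, and it gives the positive statements in (b). The negative statements use two standard attacks.

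If $\eta=1$ and $Q\ge\sin^2(\pi/8)=(2-\sqrt2)/4$, Eve measures each signal in the Breidbart basis, which lies halfway between the two BB84 bases. Her result differs from $y_i$ with probability $\sin^2(\pi/8)$. She adds noise to reach $Q$ and instructs the device to output the resulting bit.

If $\eta\le1/2$, Eve measures each signal with probability $2\eta$, in a random BB84 basis. The device outputs her result if that basis is later announced, and reports a failure in all other cases \citep{acin2016}.

In both attacks, Eve knows everything that the device outputs. Given her data, the data of Alice and Bob are independent, so public discussion yields no key \citep{maurer1993}.

For (c), observe that when $\eta=1$ the attack in the converse of Theorem~\ref{thm:rate} uses an honest device. The upper bound $C(P)$ therefore also holds for a trusted device, and our protocol attains it without trust.
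\end{proof}

\section{Practical Considerations}

The protocol needs no quantum operation beyond storage and single-qubit measurement. It separates two kinds of loss. Signals lost in the channel are dropped before the bases are announced, and the proof holds however Eve selects them. Any amount of channel loss is therefore tolerated, provided that the memory signals successful storage. Only failures after the announcement count toward $\eta$. Further flags, such as a confidence level for each readout, can be included in the profile.

The remaining assumptions matter. Alice must send ideal qubits, and the device must stay isolated after it learns the bases. In particular, it must not leak its data during a later run \citep{barrett2013}.

Near the threshold our result is one of principle. Lemma~\ref{lem:mixture} uses compactness, so it gives no bound on the length of the code and no explicit rate. We do not provide an efficient decoder, and \eqref{eq:capacity} is not a single-letter formula. Proposition~\ref{prop:finite}, however, is a finite-size bound for any given code, including those of \citet{kraus2005} and \citet{smith2008}.

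\section{Conclusion}

In this paper, we have shown that the efficiency of delayed measurement does not depend on trusting the quantum memory. Against an arbitrary device, the optimal one-way rate is the private capacity $C(P)$, and for a lossy memory it is positive exactly when $2\eta(1-2Q)^2>1$. This raises the tolerable error rate from $11\%$ to $14.64\%$ and lowers the required retrieval efficiency to $50\%$. Neither figure can be improved by any post-processing.

Two questions remain open. The first is to find explicit codes with useful rates close to the threshold. The second is to determine how far two-way discussion can enlarge the secure region when loss and errors are both present.

\end{document}
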